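\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\shuffle}{\mathbin{\sqcup\mskip-4mu\sqcup}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Lh}{\widehat{L}}

\title{Well quasi-orders on the shuffle closure\\ of an arbitrary finite set of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the shuffle closure of a finite set $I$ of words, and write
$u\vdash_I^*v$ when $v$ is a shuffle of $u$ with a word of $L$.
D'Alessandro and Varricchio asked for which sets $I$ this relation is a
well quasi-order on $L$. With Richomme, they settled the case of one word.
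We solve the problem for all finite sets, over all alphabets. We
characterize the property by a finite polyhedral condition, and also by a
condition on conjugates of words. It follows that the property is
decidable, and that its failure is always witnessed by a periodic antichain.
\end{abstract}

\noindent\textbf{Keywords:} well quasi-orders, shuffle closure, Dyck words, decidability

\section{Introduction}

A quasi-order $\le$ is a \emph{well quasi-order} (\emph{wqo}) if every
infinite sequence $s_1,s_2,\dots$ has two terms $s_i\le s_j$ with $i<j$.
By Higman's theorem \cite{Hig}, inserting arbitrary letters defines a wqo on
the words over a finite alphabet $A$. A recurring question in language theory
is what remains of this theorem when only the words of a given finite set $I$
may be inserted; see the survey \cite{DV08}.

Ehrenfeucht, Haussler and Rozenberg \cite{EHR} proved that inserting these
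words as factors gives a wqo on $A^*$ exactly when $I$ is unavoidable.
Haussler \cite{Hau} allowed the inserted word to be scattered. Let
$u\shuffle w$ be the set of shuffles of $u$ and $w$, write $u\vdash_Iv$ if
$v\in u\shuffle w$ for some $w\in I$, and let $\vdash_I^*$ be the reflexive
and transitive closure. He proved that $\vdash_I^*$ is a wqo on $A^*$ exactly
when $I$ is subsequence unavoidable.

The situation is less simple on the \emph{shuffle closure}
$$L={\rm L}^\epsilon_{\vdash_I}=\{u\mid \epsilon\vdash_I^*u\}.$$
D'Alessandro and Varricchio showed that $\vdash_I^*$ need not be a wqo on $L$,
although it is always one on the words built by inserting factors
\cite{DV04}. In \cite{DV06} they asked for a characterization of the finite
sets $I$ for which it is a wqo on $L$. D'Alessandro, Richomme and Varricchio
\cite{DRV} gave the answer for $I=\{w\}$: up to the names of the letters, $w$
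must be a factor of $(a^nb)^\omega$ for some $n\ge0$. Their proof also covers
some special sets of two words. We know of no later progress on this problem.
Decision procedures and periodic obstructions have been found for other
orders, such as those induced by finite ordered semigroups \cite{KK} and the
labelled induced subgraph order on classes of bounded clique-width \cite{DL}.
We do not use those results.

Here we answer the question for every finite set. We assume that
$\epsilon\notin I$, that every letter of $A$ occurs in a word of $I$, and that
$|A|\ge2$, the unary case being trivial. Let $\ell$ be the greatest length of a
word of $I$, and let $\Psi(u)$ be the Parikh vector of $u$. All cones and
linear combinations are over $\Q$.

A \emph{weight} on $B\subseteq A$ is a map $h:B\to\Q$, extended additively to
words and linearly to vectors. When necessary we extend it by zero to $A$.
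The set $D_h$ of \emph{Dyck words} consists of the words $u\in B^*$ such that
$h(u)=0$ and $h(p)\ge0$ for every prefix $p$ of $u$. An \emph{$h$-atom} is a
nonempty Dyck word which is not a shuffle of two nonempty Dyck words. For $h=0$
the atoms are the letters. No atom is a proper prefix of another, so a
factorization into atoms is unique when it exists.

A \emph{cutting} of \emph{width} $k$ is a tuple $\w=(w_1,\dots,w_k)$ of
possibly empty words with $w_1\cdots w_k\in I$. For any tuple of words put
$\Psi(\w)=(\Psi(w_1),\dots,\Psi(w_k))$. A \emph{tariff} is a tuple
$\lambda=(\lambda_1,\dots,\lambda_k)$ of weights on $A$ under which the
\emph{cost} $\sum_i\lambda_i(w_i)$ of every cutting is nonnegative. The
cuttings of cost zero form a \emph{face} $F$. We write $K(F)$ for the cone
generated by the vectors $\Psi(\w)$, $\w\in F$, and $B_i$ for the set of
letters occurring in the $i$th components of $F$. A \emph{height} of $F$ at
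$i$ is a weight $h$ on $B_i$, possibly zero, such that $w_i\in D_h$ for all
$\w\in F$.

Suppose that a height $h_i$ has been chosen at each $i$. An \emph{atom count}
$\theta$ assigns a rational $\theta_i(\alpha)\ge0$ to each $i$ and each
$h_i$-atom $\alpha$. (There are finitely many atoms, by Lemma~\ref{dyck}.) Put
$\Psi(\theta)=(\sum_\alpha\theta_i(\alpha)\Psi(\alpha))_i$. A tuple $\w$ is
\emph{atomic} if each $w_i$ is a product of $h_i$-atoms. The multiplicities of
these atoms then form an atom count $\Theta(\w)$.

\begin{definition}
A face $F$ is \emph{good} if it satisfies the following two conditions.
\begin{enumerate}
\item[\rm(G1)] Any two heights at the same index are linearly dependent.
\item[\rm(G2)] For every choice of heights, every atom count $\theta$ with
$\Psi(\theta)\in K(F)$ is a nonnegative combination of the counts
$\Theta(\w)$ of atomic cuttings $\w\in F$.
\end{enumerate}
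The set $I$ is \emph{good} if all its faces are good, and \emph{bad} otherwise.
\end{definition}

For instance, $\{abc\}$ and $\{ab,cd\}$ violate (G1) in width one. The set
$\{aabb\}$ violates (G2), since $aabb$ is not a power of the atom $ab$.
Families of good sets are given in Section~\ref{special}. We prove the
following two theorems.

\begin{theorem}\label{main}
For every finite set $I$, the relation $\vdash_I^*$ is a wqo on
${\rm L}^\epsilon_{\vdash_I}$ if and only if $I$ is good.
\end{theorem}

\begin{theorem}\label{second}
Each of the following conditions holds if and only if $I$ is good.
\begin{enumerate}
\item[\rm(a)] Whenever $u_1\cdots u_k\in L$ and $\Psi(z_i)=\Psi(u_i)$ for all
$i$, there are conjugates $x_i,y_i$ of $z_i$ and an integer $n\ge1$ such that
$x_1^ny_1^n\cdots x_k^ny_k^n\in L$.
\item[\rm(b)] No infinite antichain of $L$ is contained in a set of the form
$\{x_0z_1^nx_1\cdots z_k^nx_k\mid n\ge1\}$.
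\item[\rm(c)] All faces of width at most $\ell|A|$ are good.
\end{enumerate}
Moreover, it is decidable, given $I$, whether $\vdash_I^*$ is a wqo on
${\rm L}^\epsilon_{\vdash_I}$.
\end{theorem}

Infinite sets give no further examples. If a shuffle closure is well
quasi-ordered, then its minimal nonempty words are finite in number and
generate it.

Two ideas are taken from \cite{DRV}. Antichains are built there by enclosing a
periodic word between large markers, and the positive result rests on counting
inequalities for prefixes and suffixes. We develop both ideas for general
sets. We use the theorems of Higman and Ramsey, the basic theory of polyhedral
cones \cite{Sch} and, in Section~\ref{sat}, an ultrapower \cite{Gol}.

We close this section with four elementary facts. Let $K_k$ be the cone
generated by the vectors of all cuttings of width $k$.
\begin{enumerate}
\item[(F1)] If a positive combination of vectors of cuttings lies in $K(F)$,
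all these cuttings are in $F$. In particular, if $r_1\cdots r_k\in L$ and
$\Psi(r_1,\dots,r_k)\in K(F)$, then $(r_1,\dots,r_k)$ is a componentwise
shuffle of cuttings of $F$.
\item[(F2)] Each $v\in K_k$ is \emph{interior} to a unique face $F$, meaning
that $v=\sum_{\w\in F}c_\w\Psi(\w)$ with all $c_\w>0$.
\item[(F3)] A tariff gives nonnegative cost to every factorization of a word
of $L$. Deleting or repeating entries of a tariff gives a tariff.
\item[(F4)] Let $\lambda$ define $F$, and let the weight $g$ be nonnegative on
all prefixes of the $i$th components of $F$. For small $\eta>0$, inserting
$\lambda_i+\eta g$ just before $\lambda_i$ gives a tariff. Its face is
$$F^g=\{(\dots,w_{i-1},p,q,w_{i+1},\dots)\mid \w\in F,\ w_i=pq,\ g(p)=0\}.$$
\end{enumerate}

\section{Bad sets}

This section proves the ``only if'' part of Theorem~\ref{main}. The proof
passes through the following property of $I$.
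\begin{enumerate}
\item[(P)] Let $F$ be a face with heights $h_1,\dots,h_k$, and let
$\z=(z_1,\dots,z_k)$ be such that $\Psi(\z)=\sum_{\w\in S}\Psi(\w)$ for a
finite multiset $S$ of cuttings of $F$. Then there are integers $1\le n<m$ and
a word $r_1\cdots r_k\in L$ such that $\Psi(r_i)=(m-n)\Psi(z_i)$ for all $i$,
and $z_i^m\in z_i^n\shuffle r_i$ whenever $h_i\ne0$.
\end{enumerate}

\subsection{Aligning periodic words}

\begin{proposition}\label{align}
Condition {\rm(b)} of Theorem~\ref{second} implies {\rm(P)}.
\end{proposition}

Fix data as in (P), with $S$ nonempty, and a tariff $\lambda$ defining $F$. To
each index $i$ we attach \emph{blocks} depending on an integer $n$.
\begin{itemize}
\item If $h_i=0$, let $a_1\cdots a_s$ be the product of the $i$th components
of $S$. The blocks are $c_1a_1^nc_1,\dots,c_sa_s^nc_s$, where $c_j$ is a letter
different from $a_j$.
\item If $h_i\ne0$, there are letters with $h_i(a)>0>h_i(b)$. There is one
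block $b^pz_i^na^q$. We choose $p,q$, independently of $n$, so that the block
has weight zero and all its nonempty proper prefixes have negative weight.
This is possible because $h_i(z_i)=0$.
\end{itemize}
The letters $c_j$ and those of $b^p,a^q$ are called \emph{markers}. Let $V_n$
be the product of all the blocks, in order.

\begin{lemma}
There are nonempty words $x,y$ such that $xV_ny\in L$ for all $n\ge\ell$.
\end{lemma}

\begin{proof}
For $h_i\neq0$, match the letters of $z_i$ with those of the $i$th components
of $S$. Let $w=w_1\cdots w_k$ with $\w\in S$. Each position of $w$ now has $n$
copies in $V_n$, and the $j$th copy of a position precedes the $(j+1)$th copy
of the next position. Linking these copies partitions them into occurrences of
$w$ and one occurrence of each nonempty proper prefix and suffix of $w$. These
prefixes and suffixes, and the markers, form a list of factors of words of $I$
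which does not depend on $n$. Put their missing beginnings into $x$ and their
missing ends into $y$. Add a word of $I$ to $x$ and to $y$ to make them
nonempty.
\end{proof}

We regard $x$ and $y$ as two more blocks, attached to the indices $1$ and $k$.
By (b) and Ramsey's theorem, the words $xV_ny$ contain an infinite strictly
increasing chain $U_1\vdash_I^*U_2\vdash_I^*\cdots$. Fix a shuffle at each step.
Then for $d<e$ the word $U_d$ occupies specified positions of $U_e$, and the
other positions spell a word of $L$.

\begin{lemma}\label{blocks}
For some $d<e$, every block of $U_d$ lies in the corresponding block of $U_e$.
\end{lemma}

\begin{proof}
Suppose not. We first show that for all $d<e$ there is a $j$ such that
\begin{equation}\label{spill}
\text{block $j$ of $U_e$ contains block $j$ of $U_d$ and another letter of $U_d$.}
\end{equation}
If some block of $U_d$ has a letter in a later block of $U_e$, take the last
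such block; its successor satisfies (\ref{spill}). The case of an earlier
block is symmetric.

By Ramsey's theorem we may assume that $j$ is the same for all pairs. Clearly
(\ref{spill}) fails for $x$, for $y$, and for the blocks $ca^nc$. So block $j$
is attached to an index $i$ with $h_i\ne0$.

Take a large $f$ and cut $U_f$ into $k$ factors according to the indices of
its blocks. For $d\le f$ let $\gamma_d$ be the $\lambda$-cost of the induced
factorization of $U_d$. For a cut point $t$ in the $i$th factor of $U_f$, let
$H_d(t)$ be the $h_i$-weight of the letters of $U_d$ lying in this factor
before $t$. By (F3) and (F4), for a fixed $\eta>0$, both $\gamma_d$ and
$\gamma_d+\eta H_d(t)$ are nonnegative and nondecreasing in $d$. For $d=f$
they are bounded independently of $f$ and $t$. Hence all the numbers
$\gamma_d$ and $H_d(t)$ lie in a finite set independent of $f$.

The function $H_d$ has the same value $\beta_d$ at the two ends of block $j$
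of $U_d$. If $f$ is large, there are $d<e<f$ with $\gamma_d=\gamma_e$ and
$\beta_d=\beta_e$. Then $H_e\ge H_d$ everywhere, so $H_e\ge\beta_e$ at both
ends of block $j$ of $U_d$. But $H_e<\beta_e$ strictly inside block $j$ of
$U_e$. The two blocks therefore have the same first and last positions, which
contradicts (\ref{spill}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{align}]
Let $xV_ny$ and $xV_my$ be the words given by Lemma~\ref{blocks}. Let $r_i$ be
the part of their difference lying in the blocks attached to $i$. Then
$r_1\cdots r_k\in L$ and $\Psi(r_i)=(m-n)\Psi(z_i)$, so $r_i\in D_{h_i}$ by
(F1). If $h_i\ne0$, then $r_i$ neither begins with $b$ nor ends with $a$. Thus
it uses no marker of $b^pz_i^ma^q$, and $z_i^m\in z_i^n\shuffle r_i$.
\end{proof}

\subsection{Proof of the ``only if'' part of Theorem~\ref{main}}

A wqo has no infinite antichain, so it remains to prove the following.

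\begin{proposition}\label{Pgood}
If {\rm(P)} holds, then $I$ is good.
\end{proposition}

\begin{proof}
Suppose that a face $F$ has independent heights $h,h'$ at $i$. Choose an
integer vector $\delta$ supported on $B_i$ with $h(\delta)<0<h'(\delta)$. Let
$v$ be a large multiple of $\sum_{\w\in F}\Psi(\w)$, and let $p,q$ be words with
Parikh vectors $v_i+\delta$ and $v_i-\delta$. Put $z=p^Nq^N$. Call a prefix of
a power of $z$ \emph{$h$-low} if its $h$-weight is the least possible, and
define \emph{$h'$-low} likewise. On each prefix the pair $(h,h')$ equals
$j(h(\delta),h'(\delta))$ for some $0\le j\le N$, up to an error independent of
$N$. So, for large $N$, no prefix is low in both senses.

Apply (P) with $\Psi(\z)=2Nv$, $z_i=z$ and $h_i=h$. We get
$z^m\in z^n\shuffle r$, and $r\in D_h\cap D_{h'}$ by (F1). Hence a low prefix
of $z^m$ induces a prefix of $z^n$ which is low in the same sense. So the two
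kinds of low prefixes alternate at least as often in $z^n$ as in $z^m$. This is
impossible, since each further copy of $z$ contributes both kinds. Thus (G1)
holds.

For (G2), observe that if a product of atoms is a shuffle of Dyck words, then
each of its atoms goes entirely to one of them. Indeed, all these Dyck words
are at weight zero at both ends of each atom.

Now let $\Psi(\theta)\in K(F)$. After scaling, $\theta=\Theta(\z)$ for an atomic
tuple $\z$ to which (P) applies. By (F1) and the observation, the resulting
tuple $(r_1,\dots,r_k)$ is atomic with count $(m-n)\theta$; at the indices with
$h_i=0$ this is automatic. By (F1) it is a componentwise shuffle of cuttings of
$F$. By the observation again, these cuttings are atomic and their counts add
up to $(m-n)\theta$.
\end{proof}

\section{Good sets}

We turn to the ``if'' part of Theorem~\ref{main}, and assume in this section
that $I$ is good. Let $u^{[M]}$ be obtained by repeating each letter of $u$
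exactly $M$ times. The \emph{saturation} of $L$ is
$$\Lh=\{u\mid u^{[M]}\in L\text{ for some }M\ge1\}.$$
Equivalently, $a_1\cdots a_k\in\Lh$ if and only if
$(\Psi(a_1),\dots,\Psi(a_k))\in K_k$. The set $\Lh$ is closed under shuffle.

The first two subsections construct periodic words of $L$. The third uses them
to describe $\Lh$ by finitely many inequalities. The next two show that $\Lh$
is well quasi-ordered by its own shuffle order, and the last one returns
to $L$.

\subsection{Prefixes of the components of a face}

Let $v$ be interior to a face $F$. Call an index \emph{rigid} if $F$ has a
nonzero height there.

\begin{lemma}\label{cone}
For each $i$ there is an integer weight $g_i$ on $B_i$, either zero or taking
both signs, such that the Parikh vectors of the prefixes of the $i$th
components of $F$ generate the cone
$$\{d\in\Q_{\ge0}^{B_i}\mid g_i(d)\ge0\}.$$
If $i$ is rigid, the nonzero heights at $i$ are the positive multiples of
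$g_i$. Otherwise $g_i=0$ or $g_i(v_i)>0$.
\end{lemma}

\begin{proof}
Let $P$ be the cone generated by these prefixes. It has full dimension, as
every letter of $B_i$ is a difference of two prefixes. Call a facet of $P$
\emph{oblique} if it lies in no coordinate hyperplane. Such a facet contains a
strictly positive vector, so its inequality $g\ge0$ involves both signs. We
must show that there is at most one oblique facet.

First, an oblique facet is the whole section $\{d\ge0\mid g(d)=0\}$. Otherwise
it meets another facet, with inequality $g'\ge0$, in a strictly positive
vector. The new index of $F^{g+g'}$ then has alphabet $B_i$ and independent
heights $g,g'$, contrary to (G1).

Suppose that $g,g'$ define distinct oblique facets, and choose letters with
$g(a)<0$ and $g'(b)<0$. If $g(b)\ge0$, the section of $g$ contains a nonzero
vector supported on $\{a,b\}$. Hence some component begins with $a$ or $b$,
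although $\Psi(a),\Psi(b)\notin P$. If $g(b)<0$, choose $d$ in the interior of
$P$ with $g(d)/g(b)\ne g'(d)/g'(b)$. At some point of the segment from
$\Psi(b)$ to $d$, one of $g,g'$ is zero and the other is negative. This point
is in a section but not in $P$. Both cases are contradictory.

Let $g_i$ define the oblique facet, or be zero if there is none. A height $h$
is nonnegative on $P$, so $h=cg_i+e$ with $c\ge0$ and $e\ge0$. Since $h(v_i)=0$
and $v_i\in P$ is strictly positive on $B_i$, we have $e=0$. Conversely, if
$g_i(v_i)=0$, then $g_i$ vanishes on all $i$th components and is a height.
\end{proof}

Goodness is invariant under mirror image. So the suffixes likewise generate a
cone $\{d\ge0\mid\bar g_i(d)\le0\}$. If $i$ is rigid we take $\bar g_i=g_i$;
otherwise $\bar g_i=0$ or $\bar g_i(v_i)<0$.

A word over $B_i$ is \emph{left admissible} if $g_i\ge0$ on its prefixes, and
\emph{right admissible} if $\bar g_i\le0$ on its suffixes. Shuffles of $i$th
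components have both properties. A left admissible word $p$ is a prefix of a
word of $D_{g_i}$: if $g_i(b)<0$, take $p^{-g_i(b)}b^{g_i(p)}$. It is therefore
a shuffle of prefixes of $g_i$-atoms.

\begin{lemma}\label{start}
Choose heights $h_1,\dots,h_k$ and an atom count $\theta$ with
$\Psi(\theta)=v$. Let $\alpha$ be a $g_i$-atom, and assume
$\theta_i(\alpha)>0$ if $h_i\ne0$. Then $\theta$ has an expression as in
{\rm(G2)} which gives a positive coefficient to a cutting whose $i$th component
begins with $\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cone}, $\Psi(\alpha)$ is a nonnegative combination of prefixes of
$g_i$-weight zero. As $v$ is interior to $F$, for small $\eta>0$ we have
$$(\dots,v_{i-1},\ \eta\Psi(\alpha),\ v_i-\eta\Psi(\alpha),\ v_{i+1},\dots)\in K(F^{g_i}).$$
Give $F^{g_i}$ the height $g_i$ at the new index and the heights $h_j$ at the
others. Modify $\theta$ by placing $\eta$ copies of $\alpha$ at the new index
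and removing them from $\theta_i$, letter by letter if $h_i=0$. In the
expression supplied by (G2), some cutting has a nonempty power of $\alpha$ at
the new index. Now merge the two indices again.
\end{proof}

\begin{corollary}\label{dual}
Let the tariff $\lambda$ vanish on $F$. If inserting $\mu_1,\dots,\mu_r$ just
before $\lambda_i$ gives a tariff, there are $s_1\ge\dots\ge s_r\ge0$ with
$\mu_j\ge\lambda_i+s_jg_i$ on $B_i$. If inserting them just after $\lambda_i$
gives a tariff, there are $0\ge s_1\ge\dots\ge s_r$ with
$\mu_j\ge\lambda_i+s_j\bar g_i$ on $B_i$.
\end{corollary}

\begin{proof}
By symmetry we treat the first statement. We have
$\sum_j(\mu_j-\lambda_i)(p_j)\ge0$ whenever $p_1\cdots p_r$ is a prefix of an
$i$th component. By Lemma~\ref{start}, with all heights zero, every $g_i$-atom
is such a prefix. So the inequality holds for all left admissible words
$p_1\cdots p_r$. Listing the letters of each $p_j$ by decreasing weight, we
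obtain $\sum_j(\mu_j-\lambda_i)(d_j)\ge0$ for all $d_j\in\Q_{\ge0}^{B_i}$ such
that $g_i(d_1+\dots+d_j)\ge0$ for every $j$. Farkas' lemma gives multipliers
$\sigma_j\ge0$ for these last constraints. Take $s_j=\sigma_j+\dots+\sigma_r$.
\end{proof}

\subsection{A construction of periodic words}

\begin{proposition}\label{periodic}
Let the integer vector $v$ be interior to $F$. For each $i$ let $y_i$ be left
admissible and $z_i$ right admissible, with $\Psi(y_i)=\Psi(z_i)=v_i$, and with
$y_i=z_i$ if $i$ is rigid. Then $y_1^Nz_1^N\cdots y_k^Nz_k^N\in L$ for some
$N\ge1$.
\end{proposition}

\begin{proof}
Put $h_i=g_i$ if $i$ is rigid and $h_i=0$ otherwise. Decompose $y_i$ and $z_i$
as shuffles of $h_i$-atoms, in the same way if $i$ is rigid. Call these
occurrences of atoms \emph{units}. The tuples $(y_i)$ and $(z_i)$ give the same
atom count $\theta$. Averaging the expressions supplied by Lemma~\ref{start} and
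its mirror image, we get $\theta=\sum_{\w\in E}c_\w\Theta(\w)$, with all
$c_\w>0$, and with the following properties.
\begin{itemize}
\item If $i$ is rigid, each atom in the support of $\theta_i$ is a prefix of
some $w_i$ and a suffix of some $w_i$, with $\w\in E$.
\item Otherwise each $g_i$-atom is a prefix, and each $\bar g_i$-atom is a
suffix, of some $w_i$ with $\w\in E$.
\end{itemize}

View each $\w\in E$ as a sequence of atoms, and call its terms \emph{labels}.
We shall give each unit of $y_1^Nz_1^N\cdots y_k^Nz_k^N$ a label with the same
index and the same atom, using every label of $\w$ exactly $n_\w=2Nc_\w$ times.
It then suffices, for consecutive labels $e,e'$ of $\w$, to match the units
labelled $e$ bijectively with those labelled $e'$, each lying entirely before
its partner. This is automatic when $e,e'$ have different indices. Let $D$ be
one more than the number of labels, and put $R=2D+|y_1\cdots y_k|$.

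\medskip\noindent\textbf{Step 1.} \emph{The two ends of $y_i^Nz_i^N$.}
For $M$ large, the units of the \emph{head} $y_i^M$ can be partitioned into
sequences of successive units spelling prefixes of the $w_i$, so that each
nonempty initial sequence of labels of each $w_i$ is used at least $R$ times.
To see this, take these prescribed sequences from a fixed number of final
copies of $y_i$, one unit from each copy. If $i$ is rigid, every remaining unit
is itself a prefix. Otherwise $g_i=0$ or $g_i(y_i)>0$. For large $M$ the
remaining word is then left admissible, hence a shuffle of prefixes of the
$w_i$.

Treat the \emph{tail} $z_i^M$ symmetrically. Let label $e$ be used $p_e$ times
in the head and $q_e$ times in the tail. For consecutive labels $e,e'$ of the
same $w_i$ we have
\begin{equation}\label{reserve}
p_e-p_{e'}\ge R,\qquad q_{e'}-q_e\ge R.
\end{equation}

\noindent\textbf{Step 2.} \emph{The middle.}
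Take $N$ large, with all $n_\w$ integers. In $y_i^{N-M}z_i^{N-M}$ we use the
label $e$ of $\w$ exactly $m_e=n_\w-p_e-q_e>0$ times. The totals are correct
because $2N\theta=\sum n_\w\Theta(\w)$. For each atom, assign its labels in the
order obtained by sorting the fractions $j/m_e$, $1\le j\le m_e$. After a
proportion $\rho$ of the middle copies, label $e$ has then been used there
$\rho m_e$ times, with error at most $D$. Including the head, it has been used
$$\rho n_\w+(1-\rho)p_e-\rho q_e$$
times, with the same error.

By (\ref{reserve}), at the start of each middle copy the uses of $e$ exceed
those of $e'$ by at least $R-2D$. This is at least the number of units in the
copy. Keep the pairs already formed in the head and the tail, and match each
middle unit labelled $e'$ with a free unit labelled $e$ in an earlier copy. The
units labelled $e$ which are still free precede the tail. Those labelled $e'$
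lie in the tail and are equally many. Match them arbitrarily.
\end{proof}

\begin{corollary}\label{powers}
If $z_1\cdots z_k\in\Lh$, then $z_1^N\cdots z_k^N\in L$ for all multiples $N$ of
some positive integer.
\end{corollary}

\begin{proof}
Let $\Psi(\z)$ be interior to $F$. By (F1), some $z_i^{[M]}$ is a shuffle of
$i$th components, so $z_i$ is left and right admissible. Apply
Proposition~\ref{periodic} with $y_i=z_i$. The suitable exponents are closed
under addition, because $L$ is closed under shuffle.
\end{proof}

\subsection{A finite description of the saturation}

\begin{proposition}\label{finite}
There are an integer $k_0$ and a finite set $\Lambda$ of integer tariffs of
width $k_0$ such that $u\in\Lh$ if and only if every factorization
$u=u_1\cdots u_{k_0}$ has nonnegative cost under every $\lambda\in\Lambda$.
\end{proposition}

The following notation is used here and in Section~\ref{sat}. If $xzy\in L$,
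form the tuple whose components are the single letters of $x$, the word $z$,
and the single letters of $y$. Let $F(x,z,y)$ be the face to which its vector
is interior. The index of $z$ is called \emph{central}.

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $v\notin K_k$ be a sequence of $k$ nonnegative vectors such that merging
any two consecutive entries into their sum gives an element of $K_{k-1}$. It is
enough to bound $k$ by a constant $k_0$, for we can then let $\Lambda$ generate
the cone of tariffs of width $k_0$.

Choose a tariff $\lambda$ with $\sum_t\lambda_t(v_t)<0$. Call the indices
\emph{times}, and view a factorization as a nondecreasing assignment of times
to the letters of a word. By lowering the numbers $\lambda_t(a)$ one after
another, we may assume that every letter occurs at every time in some cutting
of cost zero. Moreover,
\begin{equation}\label{corner}
\text{no $\lambda_t$ is a convex combination of $\lambda_{t-1}$ and $\lambda_{t+1}$.}
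\end{equation}
Otherwise, replacing $\lambda_t$ by one of these two neighbours would give a
tariff which is negative on $v$ and has two equal consecutive entries. This
contradicts the choice of $v$. We show that (\ref{corner}) fails if $k$ is
large.

\medskip\noindent\textbf{Step 1.} \emph{Many copies of one configuration.}
For each even $t<k$, shuffle at most $3|A|$ cuttings of cost zero so that every
letter occurs at each of the times $t-1,t,t+1$. This gives a timed word
$u_t\in L$ of cost zero and length at most $3\ell|A|$.

There are finitely many factorizations $xzy\in L$ of at most this length in
which $z$ contains every letter. For each of them let $h$ be a nonzero central
height of $F(x,z,y)$ if there is one, and zero otherwise. Fix a finite set
$\Delta$ of integer vectors containing generators of all the cones
$\{\delta\in\Q^A\mid h(\delta)\ge0\}$.

Colour $t$ by the word $u_t$, the locations in it of the times $t-1,t,t+1$, and
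the signs of $\lambda_{t-1}-\lambda_t$ and $\lambda_t-\lambda_{t+1}$ on
$\Delta$. Colour a pair $t<t'$ by the number of letters of $u_{t'}$ with time at
most $t$ and the number of letters of $u_t$ with time at least $t'$. Ramsey's
theorem gives a homogeneous set $t_0<\dots<t_m$, with $m$ as large as we wish.

For $0<n<m$ we then have one factorization $u_{t_n}=xzy$ in which $x$ has times
at most $t_0$, $y$ has times at least $t_m$, and $z$ has times strictly between
$t_{n-1}$ and $t_{n+1}$. Keeping the odd $n$, we obtain many successive timings
of $z$. Any of them may be combined with the timing of $x$ and $y$ from any
other. By (F3), they all give $z$ the same cost.

\medskip\noindent\textbf{Step 2.} \emph{A perturbation.}
Let $h$ belong to this factorization, and let $\delta\in\Delta$ with
$h(\delta)\ge0$. Take $M\ge1$ at least as large as all $|\delta_a|$. In
$z^{[M]}$, add $\delta$ to the Parikh vector of the letters at time $t_n$ and
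subtract it from that at time $t_n+1$. List each of these two groups by
decreasing $h$-weight. The resulting word $z_\delta$ does not depend on $n$.
For large $R$, the word
$$Z=(z^{[M]})^R\,z_\delta\,(z^{[M]})^R$$
is left and right admissible at the central index. In the rigid case this is
because $z_\delta\in D_h$. Otherwise it follows from the admissibility of $z$,
the last assertion of Lemma~\ref{cone}, and its mirror image.

By Proposition~\ref{periodic}, $x^{[Q]}Z^{2N}y^{[Q]}\in L$ for some $N$, where
$Q=2N(2R+1)M$. The numbers $M,R,N$ can be bounded independently of $k$. So we
can place the $2N(2R+1)$ factors $z^{[M]}$ and $z_\delta$ at successive timings
from Step~1. The total cost is nonnegative, and it is a sum of $2N$ numbers
$(\lambda_{t_n}-\lambda_{t_n+1})(\delta)$ of the same sign. Hence these numbers
are nonnegative for all $n$.

Thus $\lambda_{t_n}-\lambda_{t_n+1}$ is nonnegative wherever $h$ is, and so is
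a nonnegative multiple of $h$. The same argument applies to
$\lambda_{t_n-1}-\lambda_{t_n}$. This contradicts (\ref{corner}).
\end{proof}

\subsection{Two wqo's defined by a weight}

This subsection does not depend on $I$. We apply the minimal sequence argument
of Nash-Williams \cite{NW}, in the spirit of \cite{DV04}, to a path
decomposition of the kind used for generalized Dyck words \cite{Duc}.

\begin{lemma}\label{dyck}
Let $h$ be an integer weight, and write $u\preceq v$ if $v\in u\shuffle D_h$.
Then $\preceq$ is a wqo on $D_h$. Every $h$-atom has length at most
$(2H+2)^{2H}$, where $H=\max_a|h(a)|$.
\end{lemma}

\begin{proof}
An \emph{arch} is a nonempty word $y$ whose nonempty proper prefixes all have
weight greater than $\max(0,h(y))$. Letters are arches, every arch satisfies
$|h(y)|\le H$, and Dyck words are products of arches of weight zero. We need
two observations.
\begin{enumerate}
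\item[(i)] If $y=py'q$, where $y,y'$ are arches of equal weight, then
$pq\in D_h$, so $y'\preceq y$. Indeed $h(pq')=h(py'q')-h(y)\ge0$ for every
prefix $q'$ of $q$.
\item[(ii)] An arch of length at least two is a product of shorter arches, at
most $2H+2$ of which have nonzero weight. To see this, remove its first and last
letters. Cut the remaining path at its weak left-to-right minima up to a lowest
point, and at its weak right-to-left minima from there on. The successive cut
points descend by less than $H$ in total, and then rise by less than $H$.
\end{enumerate}

For arches write $x\sqsubseteq y$ if $x\preceq y'$ for some arch $y'$ which is
a factor of $y$. By (i), this implies $x\preceq y$ when $h(x)=h(y)$. Suppose
that some infinite sequence of arches has no $i<j$ with $y_i\sqsubseteq y_j$.
Choose one in which each term in turn is as short as possible. Let $S$ be the
set of arches which are proper factors of its terms.

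The set $S$ contains no such sequence $(y'_j)$. Otherwise, with $y'_j$ a proper
factor of $y_{n_j}$, we could assume $n_1$ least, and
$y_1,\dots,y_{n_1-1},y'_1,y'_2,\dots$ would contradict minimality. As there are
finitely many weights, $\preceq$ is a wqo on $S$. By Higman's theorem it is a
wqo on the products of elements of $S$ of weight zero. By (ii), all but finitely
many $y_n$ are products of boundedly many such products and elements of $S$.
Hence $y_i\preceq y_j$ for some $i<j$, a contradiction. So $\preceq$ is a wqo on
arches and, by Higman's theorem, on $D_h$.

An atom is an arch, and none of its proper factors is an arch of weight zero.
Two strictly nested arch factors of an atom have different weights, since
deleting the word $pq$ of (i) would leave a Dyck word. Iterating (ii) therefore
gives a tree of degree at most $2H+2$ and depth at most $2H$ whose leaves are
the letters of the atom.
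\end{proof}

Let $m_g(u)$ be the least $g$-weight of a prefix of $u$. If
$v\in u\shuffle r$, then $m_g(v)\ge m_g(u)+m_g(r)$. Write $u\le_gv$ if equality
holds for some such $r$. The same inequality shows that $\le_g$ is transitive.

\begin{corollary}\label{minwqo}
For every integer weight $g$, the relation $\le_g$ is a wqo on $A^*$.
\end{corollary}

\begin{proof}
Add new letters $c,d$ of weights $1,-1$, and apply Lemma~\ref{dyck} to the Dyck
words $\tilde u=c^{-m_g(u)}\,u\,d^{\,g(u)-m_g(u)}$. If $\tilde u\preceq\tilde v$,
their difference is a Dyck word $c^{m_g(u)-m_g(v)}\,r\,d^j$ with
$v\in u\shuffle r$. Hence $m_g(r)\ge m_g(v)-m_g(u)$.
\end{proof}

\subsection{The saturation is well quasi-ordered}\label{sat}

\begin{proposition}\label{satwqo}
For every sequence $(u_n)$ in $\Lh$ there are $n<m$ with
$u_m\in u_n\shuffle\Lh$.
\end{proposition}

The plan is to cut the words into boundedly many factors, on each of which a
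single weight controls all the nearly tight inequalities of
Proposition~\ref{finite}.

Fix a nonprincipal ultrafilter on the indices $n$, and let $u$ be the word of
the ultrapower represented by $(u_n)$. Intervals, subwords and maps are internal
unless otherwise stated; weights are standard. A number is \emph{limited} if
its absolute value is less than a standard integer. We write $u_Y$ for the
factor of $u$ on an interval $Y$.

A \emph{pricing} consists of a tariff $\lambda\in\Lambda$ and a nondecreasing
map $\phi$ from the positions of $u$ to $\{1,\dots,k_0\}$. A letter $a$ at
position $t$ costs $\lambda_{\phi(t)}(a)$. The pricing is \emph{critical} if
the cost of $u$ is limited.

\begin{definition}
An interval $Y$ is \emph{tame} if there are an integer weight $g$ and a
standard finite set $\mathcal E$ of functions
$$E(r)=\mu(r)+\sigma\,m_g(r)\qquad(\mu\text{ a weight},\ \sigma\in\Q)$$
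with the following property. For every critical pricing there is
$E\in\mathcal E$ such that every subword $r$ of $u_Y$ costs at least $E(r)$,
and the cost of $u_Y$ exceeds $E(u_Y)$ by a limited amount.
\end{definition}

Single positions are tame, with $\sigma=0$.

\begin{lemma}\label{tame}
The positions of $u$ can be partitioned into a limited number of tame intervals.
\end{lemma}

\begin{proof}
Suppose not. Let $\xi$ be the union of the initial intervals which have such a
partition. This external set is nonempty and has no greatest element. Its
complement is nonempty and has no least element. A \emph{neighbourhood} is an
interval meeting both $\xi$ and its complement. To reach a contradiction, it
suffices to find a neighbourhood all of whose subintervals have such a
partition. For each pricing, $\phi$ is constant on some neighbourhood. We denote
the corresponding entry of $\lambda$ by $\kappa$.

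\medskip\noindent\textbf{Step 1.} \emph{Threads and their cores.}
Decompose some $u^{[M]}$, where $M$ may be unlimited, into words of $I$. This
gives a family of \emph{threads}, that is, words of $I$ placed at nondecreasing
positions of $u$. Give each thread mass $1/M$. Each position then receives total
mass one, counted with multiplicity. Costs of threads are nonnegative integers.
So, under a critical pricing, the threads of nonzero cost have limited total
mass.

Consider the finitely many triples $\tau=(p,j,q)$ with $pjq\in I$ and
$j\ne\epsilon$. For neighbourhoods $Y\subseteq X$, let $T_\tau(X,Y)$ be the set
of threads $pjq$ with $p$ before $X$, $j$ in $Y$, and $q$ after $X$. Call $\tau$
\emph{essential} if, for some $X$, this set has unlimited mass for every
neighbourhood $Y\subseteq X$. Any smaller $X$ then works too, so one
neighbourhood $X_0$ works for all essential triples. Choose neighbourhoods
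$X_0\supseteq X_1\supseteq\dots\supseteq X_\ell$ such that
$T_\tau(X_{i-1},X_i)$ has limited mass for every $i$ and every inessential
$\tau$. From now on put $X=X_\ell$.

A thread meeting $X$ misses one of the $\ell$ sets $X_{i-1}\setminus X_i$. For
the least such $i$ it belongs to some $T_\tau(X_{i-1},X_i)$. If $\tau$ is
essential, call the thread \emph{regular} and its factor $j$ its \emph{core}.
The other threads meeting $X$ have limited total mass.

Under a critical pricing, the core $j$ of a regular thread of cost zero costs
exactly $\kappa(j)$. Indeed, choose a neighbourhood $Y\subseteq X$ on which
$\phi$ is constant, and a thread of cost zero in $T_\tau(X_0,Y)$. Exchanging
the two factors $j$ gives two placed words of $I$. Their costs are nonnegative
and add up to zero, so the two factors have the same cost.

\medskip\noindent\textbf{Step 2.} \emph{One face for all critical pricings.}
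Let $z$ be the product of the words $j$ of the essential triples, and let $B$ be
its alphabet. Choose one thread in $T_\tau(X_0,X)$ for each essential $\tau$.
Read their letters before and after $X_0$ in order of position, breaking ties
so as to respect each thread. This gives words $x,y$ with $xzy\in L$.

Say that $(x,y)$ \emph{fits} a pricing if it arises from a choice of threads of
cost zero. Any finitely many critical pricings have a common fitting pair.
Since there are finitely many pairs, one pair fits all critical pricings. Fix
it, and let $g,\bar g$ be the central weights of $F(x,z,y)$. By (F1), all cores
are left and right admissible.

Consider a critical pricing and a fitting choice of threads. The entries of
$\lambda$ at the letters of $x$ and $y$, with $\kappa$ at the central index,
form a tariff. It vanishes on $F(x,z,y)$ by Step~1. The entries used on $X_0$
may be inserted on either side of $\kappa$. So Corollary~\ref{dual} gives a
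nonincreasing step function $s$ on $X_0$, zero on a neighbourhood, such that
on $B$
\begin{equation}\label{lower}
\lambda_{\phi(t)}\ge\kappa+s(t)g\quad(t\in\xi),\qquad
\lambda_{\phi(t)}\ge\kappa+s(t)\bar g\quad(t\notin\xi).
\end{equation}
As $\Lambda$ is finite, the values of $s$ can be taken from a standard finite
set independent of the pricing.

\medskip\noindent\textbf{Step 3.} \emph{The cases of equality.}
Call $t$ a \emph{drop} if $d(t)=s(t)-s(t+1)$ is positive. Let $j_{\le t}$ and
$j_{>t}$ be the parts of a core up to $t$ and after $t$. For a regular thread of
cost zero, Step~1, (\ref{lower}) and summation by parts give
$$0\ \ge\sum_{\text{drops }t\in\xi}d(t)\,g(j_{\le t})\ -
\sum_{\text{drops }t\notin\xi}d(t)\,\bar g(j_{>t}).$$
By admissibility, every term on the right contributes a nonnegative amount. So
all terms vanish, and (\ref{lower}) is an equality on each letter of the core.
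Consequently (\ref{lower}) is an equality on the letter at $t$ for all but a
limited number of $t\in X$.

Let $G(t)\ge0$ and $\bar G(t)\ge0$ be the sums of $g(j_{\le t})$ and of
$-\bar g(j_{>t})$ over all regular threads, weighted by mass. They do not depend
on the pricing. We have just shown that $G$ is limited at the drops in $\xi$,
and that $\bar G$ is limited at the other drops. Across any interval
$Y\subseteq X$, the increments of $G$ and $\bar G$ differ from $g(u_Y)$ and
$\bar g(u_Y)$ by limited amounts.

\medskip\noindent\textbf{Step 4.} \emph{Separating the two weights.}
We split $X$, independently of the pricing, into two possibly empty intervals
$X^-,X^+$. On $X^-$, (\ref{lower}) and its cases of equality will hold with $g$
throughout, and $G$ will be limited at every drop. The same will hold on $X^+$
with $\bar g$ and $\bar G$.

If the central index is rigid, then $g=\bar g$ and $G=\bar G$, and we take
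$X^-=X$. If $\bar g=0$, we can choose $s=0$ outside $\xi$ and again take $X^-=X$.
The case $g=0$ is symmetric.

In the remaining case $g(z)>0>\bar g(z)$. Let $W(t)$ be the mass of the regular
threads whose core has $g(j)>0$ and ends at or before $t$. Let $\bar W(t)$ be
the mass of those whose core has $\bar g(j)<0$ and begins after $t$. Then
$W\le G$ and $\bar W\le\bar G$. By the definition of essential triples, the
nondecreasing function $W$ is unlimited outside $\xi$, and the nonincreasing
function $\bar W$ is unlimited in $\xi$. Put
$$X^-=\{t\in X\mid W(t)<\bar W(t)\},\qquad X^+=X\setminus X^-.$$
The drops in $X\cap\xi$ lie in $X^-$, and those in $X\setminus\xi$ lie in $X^+$.
Hence $s=0$ on $X^-\setminus\xi$ and on $X^+\cap\xi$, as required.

\medskip\noindent\textbf{Step 5.} \emph{Tameness.}
Let $Y\subseteq X^-$ be an interval carrying only letters of $B$, and let
$s',s''$ be the first and last values of $s$ on $Y$. By (\ref{lower}) and
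summation by parts, a subword $r$ of $u_Y$ costs at least
$$\kappa(r)+s''g(r)+\sum_{t,\,t+1\in Y}d(t)\,g(r_{\le t})
\ \ge\ \kappa(r)+s''g(r)+(s'-s'')\,m_g(r).$$
Let $E(r)$ be the right side; only finitely many functions $E$ arise. For
$r=u_Y$, the first estimate loses a limited amount by Step~3. So does the
second: since $G$ is nonnegative and is limited at a drop $t$, the number
$g(r_{\le t})-m_g(r)$ is limited. Thus $Y$ is tame. The same argument applies
in $X^+$.

Finally, only a limited number of positions of $X$ carry a letter outside $B$,
because no regular thread meets them. Removing them one at a time, we partition
any subinterval of $X$ into a limited number of tame intervals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{satwqo}]
Let $Y_1,\dots,Y_q$ be the intervals of Lemma~\ref{tame}, with weights $g_i$ and
sets $\mathcal E_i$. They give factorizations $u_n=u_{n,1}\cdots u_{n,q}$ for
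almost all $n$. Consider the finitely many sequences $\sum_iE_i(u_{n,i})$ with
$E_i\in\mathcal E_i$. Their denominators are bounded. So there is a set $S$ in
the ultrafilter on which all those representing a limited number are constant.

There is $n\in S$ such that, for almost all $m$, we have
$u_{n,i}\le_{g_i}u_{m,i}$ for every $i$. Otherwise we could choose successively
a sequence in $S$ with no increasing pair, contrary to Corollary~\ref{minwqo}.
Hence $u\in u_n\shuffle r$, where $r=r_1\cdots r_q$, each $r_i$ is a subword of
$u_{Y_i}$, and
$$E(r_i)=E(u_{Y_i})-E(u_{n,i})\qquad(E\in\mathcal E_i).$$

Suppose that some $\lambda\in\Lambda$ gives negative cost to a factorization of
$r$. Extend this factorization to a pricing of $u$. The cost of $u$ is
nonnegative and less than that of the standard word $u_n$, so the pricing is
critical. Take the corresponding functions $E_i$. The number
$\sum_iE_i(u_{Y_i})$ is limited, and so equals $\sum_iE_i(u_{n,i})$. Thus $r$
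costs at least $\sum_iE_i(r_i)=0$, a contradiction. By
Proposition~\ref{finite}, $u_m\in u_n\shuffle\Lh$ for almost all $m$.
\end{proof}

\subsection{Proof of the ``if'' part of Theorem~\ref{main}}

Consider disjoint occurrences $O_1,O_2,\dots$ of a word $y$ as a subword of
some word. Call this sequence \emph{homogeneous} if $O_n$ and $O_{n'}$
interleave in the same way for all $n<n'$.

\begin{lemma}\label{hom}
For every $y\in\Lh$ there is $N$ such that the union of any homogeneous sequence
of $N$ occurrences of $y$ spells a word of $L$.
\end{lemma}

\begin{proof}
Let $N\ge3$, and let $t^n_e$ be the $e$th position of $O_n$. Cut $y$ after its
$e$th letter whenever $t^n_e<t^{n'}_{e+1}$ for all $n,n'$. This gives
$y=z_1\cdots z_k$. Where there is no cut, $t^n_{e+1}<t^{n'}_e$ holds either for
all $n<n'$ or for all $n>n'$. In the first case both $t^n_e$ and $t^n_{e+1}$
increase with $n$, and in the second both decrease. So the same case, say the
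first, holds throughout a factor $z_i$.

If $e\le f<f+1$ lie in this factor and $t^n_f<t^{n'}_e$ for $n<n'$, then
$t^1_{f+1}<t^2_f<t^3_e$. By homogeneity and induction on $f$, the $N$ copies of
$z_i$ follow one another. The union therefore spells $z_1^N\cdots z_k^N$. By
Corollary~\ref{powers}, one $N$ suits all factorizations of $y$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{main}]
By Proposition~\ref{satwqo}, $\Lh$ has finitely many minimal nonempty words for
its shuffle order, and every word of $\Lh$ is a shuffle of them. Whenever one of
them is used often enough, Ramsey's theorem and Lemma~\ref{hom} let us remove
some of its occurrences whose union is in $L$. So every word of $\Lh$ is a
shuffle of a word of $L$ and a \emph{residue}, which is a word of $\Lh$ of
length bounded in terms of $I$.

Let $(u_n)$ be a sequence in $L$. Passing to a subsequence, we may assume that
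$u_{n+1}\in u_n\shuffle\Lh$ for all $n$. Fix these shuffles, so that the sets of
positions are nested. For $i<j$, choose an occurrence $R_{i,j}$ of a residue in
the difference of $u_j$ and $u_i$. By Ramsey's theorem, after passing to a
further subsequence, all $R_{i,j}$ spell the same word $y$, and $R_{i,j}$ and
$R_{i',j'}$ interleave in the same way whenever $i<j<i'<j'$.

Take $N$ from Lemma~\ref{hom}. Both sequences
$$R_{1,2},R_{3,4},\dots,R_{2N-1,2N}\qquad\text{and}\qquad
R_{2,3},R_{4,5},\dots,R_{2N,2N+1}$$
are homogeneous, so their unions are in $L$. The rest of the difference of
$u_{2N+1}$ and $u_1$ is also a shuffle of words of $L$. Hence
$u_1\vdash_I^*u_{2N+1}$.
\end{proof}

\section{Recognizing good sets}

\subsection{Proof of Theorem~\ref{second}}

\begin{proposition}\label{width}
If all faces of width at most $\ell|A|$ are good, then $I$ is good.
\end{proposition}

\begin{proof}
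Let $F$ be any face. A sum of at most $|A|$ of its vectors is interior to a face
$F'\subseteq F$ in which at most $\ell|A|$ indices carry nonempty components.
Deleting the other indices shows that $F'$ is good. Heights of $F$ restrict to
heights of $F'$.

Two independent heights are independent on some two letters. Taking two
cuttings which contain these letters at the given index, we would contradict
(G1) for $F'$. So $F$ satisfies (G1).

Fix heights of $F$, and let $C$ be the cone generated by the counts of its
atomic cuttings. By (G2) for the faces $F'$,
\begin{equation}\label{local}
\text{an atom count $\sigma$ is in $C$ if $\Psi(\sigma)$ is a sum of at most
$|A|$ vectors of $F$.}
\end{equation}
Let $\Psi(\theta)\in K(F)$. The components of each cutting are shuffles of
atoms, so (\ref{local}) gives some $\theta'\in C$ with
$\Psi(\theta')=\Psi(\theta)$. Choose one minimizing $\|\theta-\theta'\|_1$; this
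is a linear program.

Suppose that $\theta_i\ne\theta'_i$. Then $\theta_i-\theta'_i$ is a linear
relation among Parikh vectors of atoms. Take a nonzero relation $\gamma$ of
minimal support whose nonzero entries have the same signs as in
$\theta_i-\theta'_i$. It has at most $|A|+1$ nonzero entries, hence at most
$|A|$ negative ones. For each negative entry, pick a cutting in a positive
expression of $\theta'$ which has that atom at index $i$. Let $\sigma$ be the
sum of their counts. For small $\eta>0$, $\sigma+\eta\gamma$ is nonnegative, and
so lies in $C$ by (\ref{local}). For small $\eta'>0$, the count
$$\theta'+\eta\eta'\gamma=(\theta'-\eta'\sigma)+\eta'(\sigma+\eta\gamma)$$
is in $C$ and is closer to $\theta$. This contradiction shows that
$\theta=\theta'\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Condition (c) is settled by Proposition~\ref{width}. Condition (b) is settled by
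Theorem~\ref{main} and Propositions~\ref{align} and~\ref{Pgood}.

Suppose that $I$ is good, take data as in (a), and let $\Psi(\z)$ be interior to
$F$. Since $g_i(z_i)\ge0$, the conjugate $x_i$ of $z_i$ starting after a prefix
of least $g_i$-weight is left admissible; this is the classical cycle lemma.
Likewise some conjugate $y_i$ is right admissible, and we may take $y_i=x_i$ if
$i$ is rigid. Proposition~\ref{periodic} gives (a).

Conversely, assume (a) and take data as in (P). Apply (a) with $u_i$ the product
of the $i$th components of $S$, and put $r_i=x_i^ny_i^n$. Then
$z_i^{2n+2}\in z_i^2\shuffle r_i$. So (P) holds and $I$ is good.

Finally, (c) can be tested. The faces of bounded width can be listed, and the
heights at an index form a computable polyhedral cone. If (G1) holds, there are
finitely many choices of heights up to scaling. For each choice,
Lemma~\ref{dyck} lets us list the atoms. Then (G2) is an inclusion between two
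explicit rational polyhedral cones.
\end{proof}

\subsection{Two special cases}\label{special}

The first corollary extends the positive half of the theorem of \cite{DRV} from
one word to any finite number of words.

\begin{corollary}
Suppose that each word of the finite set $I$ is a factor of $(a^nb)^\omega$ or
of $(ab^n)^\omega$, where $n$ may depend on the word. Then $\vdash_I^*$ is a wqo
on $L$.
\end{corollary}

\begin{proof}
Over two letters (G1) is automatic, since heights vanish on a strictly positive
vector. Let $h$ be a nonzero height, say with $h(a)>0>h(b)$. A nonempty
component begins with $a$ and ends with $b$. It is therefore $a^jb(a^nb)^e$ or
$(ab^n)^eab^j$, with $1\le j\le n$. Such a word is in $D_h$ only if it is a
power of $a^jb$, respectively of $ab^j$. That word then has weight zero and is
the only $h$-atom. Hence all cuttings of the face are atomic, and $\Psi(\theta)$
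determines $\theta$. This gives (G2).
\end{proof}

\begin{corollary}
Suppose that all words of $I$ have length at most two. Then $\vdash_I^*$ is a
wqo on $L$ if and only if, for all distinct letters $a,b,c,d$ with $ab,cd\in I$,
the vector $\Psi(abcd)$ is a positive combination of Parikh vectors of words of
$I$ which involves a word other than $ab$ and $cd$.
\end{corollary}

\begin{proof}
If the condition fails, $\{ab,cd\}$ is a face of width one violating (G1).

Suppose that it holds, and let $h$ be a height of $F$ at $i$. Letters of nonzero
weight occur only in components $ab\in I$ with $h(a)=-h(b)>0$. If $ab$ and $cd$
are such components, then so are $ad$ and $cb$. This is trivial if $a=c$ or
$b=d$. Otherwise, by (F1), the words of the given combination are $i$th
components. They are therefore among $ab,cd,ad,cb$, and counting letters shows
that both $ad$ and $cb$ occur.

Thus all nonzero values of a height have the same absolute value. Applied to the
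heights $h+\eta h'$, $\eta>0$, this gives (G1). The atoms are the letters of
weight zero and these words $ab$, each of which is the only nonempty component
of a cutting of $F$. In an expression of $\Psi(\theta)$, replace the cuttings of
this last kind by those prescribed by $\theta$. This gives (G2).
\end{proof}

\end{document}
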